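\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\title{A Fair Stable Marriage Requires Full Communication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{open}{Open Problem}[section]

\newcommand{\dft}[1]{{\bfseries\emph{#1}}}
\newcommand{\e}{\varepsilon}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\ORD}{ORD}
\DeclareMathOperator{\nxt}{next}
\setlist[enumerate]{label={(\alph*)},ref={\alph*}}

\begin{document}
\maketitle

\begin{abstract}
The preferences of $n$ women and $n$ men take $\Theta(n^2\log n)$ bits to write down. Gonczarowski, Nisan, Ostrovsky and Rosenbaum proved that many questions about stable marriages require $\Omega(n^2)$ bits of communication between the two sides, and left open whether the remaining logarithmic factor can be saved.

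We show that it cannot be saved for two standard fair choices of a stable marriage. Finding the \emph{median} stable marriage requires $\Theta(n^2\log n)$ bits, even with randomization. Finding an \emph{egalitarian} stable marriage deterministically requires $n^2\log_2n\pm\Oh(n^2)$ bits, so sending all of the women's preferences is optimal up to a factor of $1+o(1)$. We also obtain tight deterministic bounds, and superquadratic randomized bounds, for counting the stable marriages, listing the stable pairs, and testing approximate stability. In contrast, $\Oh(n^2)$ comparisons suffice to verify the men-optimal stable marriage, which answers two open problems of the same authors. The complexity of finding an arbitrary stable marriage remains open.
\end{abstract}

\paragraph{Keywords:} stable marriage; median stable marriage; egalitarian stable marriage; communication complexity; query complexity.

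\section{Introduction}

A marriage market consists of $n$ women and $n$ men, each of whom ranks the members of the other side. A one-to-one pairing is a \dft{stable marriage} if no woman and man would both rather be with each other than with their spouses. Gale and Shapley~\cite{GS62} showed how to find one. There may be many, however, and their algorithm returns the best one for every man and the worst one for every woman. Two fairer choices have been studied at length. An \dft{egalitarian} stable marriage~\cite{ILG87} minimizes the sum of the ranks that all participants give to their spouses. The \dft{median} stable marriage~\cite{TS98} gives each participant their median spouse over all stable marriages.

How much must be learned about the preferences in order to choose a stable marriage? Following questions of Knuth~\cite{Knuth76} and Gusfield~\cite{Gusfield87}, quadratic lower bounds were proved by Ng and Hirschberg~\cite{NH90} and by Segal~\cite{Segal07}. Gonczarowski, Nisan, Ostrovsky and Rosenbaum~\cite{GNOR19} extended them to randomized algorithms that may ask arbitrary Boolean questions about either side, and to many related problems, by reductions from set disjointness. Rosenbaum~\cite{Rosenbaum25} did the same for stable roommates.

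These bounds amount to a constant number of bits per woman-man pair, whereas the input has about $\log n$ bits per pair on each side. They therefore allow the possibility that a vanishing fraction of the input always suffices, a possibility that is emphasized in~\cite{GNOR19}. Chou and Lu~\cite{CL10} ruled it out for deterministic algorithms that read a fixed encoding of the lists, and for deterministic non-interactive protocols. For interactive two-party protocols, we know of no previous $\omega(n^2)$ lower bound for any of the problems below. We prove such bounds.

\begin{theorem}[Informal, see Theorems~\ref{thm:median}--\ref{thm:related}]\label{thm:informal}
Consider algorithms that may ask arbitrary Boolean queries about the women's preferences and, separately, about the men's preferences.
\begin{enumerate}
\item\label{i:median} Finding the median stable marriage, and counting the stable marriages, require $\Omega(n^2\log n)$ queries, even with randomization.
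\item\label{i:sharp} Finding an egalitarian stable marriage, and listing the pairs that appear in some stable marriage, require $n^2\log_2n-\Oh(n^2)$ deterministic queries.
\item\label{i:rest} The problems of Part~(\ref{i:sharp}) require $\Omega(n^2\log\log n)$ randomized queries, and $\Omega(n^2\log n)$ randomized comparisons. So do deciding whether a given marriage is approximately stable, and deciding whether a given woman has a stable partner in a given set of men.
\end{enumerate}
\end{theorem}

Sorting all the lists takes $\Oh(n^2\log n)$ comparisons, so every $\Omega(n^2\log n)$ bound above is tight. In particular, the $\Oh(n^2\log n)$ Boolean queries used by Gusfield's algorithm for listing stable pairs~\cite{Gusfield87} are optimal among deterministic algorithms.

The reductions of~\cite{GNOR19} place each potential spouse in one of two positions on a list. We use $n^{\Omega(1)}$ positions. To make all of them matter, we build markets with a long sequence of stable marriages, which successive rotations sweep through. For Part~(\ref{i:sharp}), Latin squares already suffice, and they encode the equality function. For Part~(\ref{i:rest}) we encode $\Theta(n^2)$ independent integer comparisons. Randomized protocols solve both of these problems with far less communication than deterministic ones, so Part~(\ref{i:median}) needs a different idea. There we build a market whose number of stable marriages reveals the inner product of two vectors of length $\Theta(n^2)$, with entries of $\Theta(\log n)$ bits each. A constant number of medians then suffices to recover this inner product.

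Some ingredients have precedents. Markets defined by Latin squares are a known source of instances with many stable marriages~\cite{BCK95}. Inserting unused pairs in order to constrain rotations goes back to Irving and Leather~\cite{IL86}. The connection between medians and counting is due to Cheng~\cite{Cheng10}, who used it to prove computational hardness. In our setting the reductions must also be local to each side, and can afford to lose only a constant factor.

We do not determine the complexity of finding an \emph{arbitrary} stable marriage, which is the main open problem of~\cite{GNOR19}. We do show that it differs from the problems above: the men-optimal stable marriage can be verified with $\Oh(n^2)$ comparisons (Theorem~\ref{thm:verify}). This is a short consequence of the theory of rotations. The same criterion was used by Gonczarowski and Thomas~\cite{GT24} and by Bampis \emph{et al.}~\cite{BDEMST24} in models where one side's preferences are known in advance.

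\section{Model and Preliminaries}

\subsection{The Stable Marriage Problem}

\subsubsection{Markets and Fair Marriages}

Let $W$ and $M$ be the sets of women and men, with $|W|=|M|=n$. All preference lists are full and strict, and all marriages are perfect. We view a marriage $\mu$ as a set of pairs and write $\mu(v)$ for the spouse of $v$. A pair \dft{blocks} $\mu$ if its members prefer each other to their spouses, and $\mu$ is \dft{stable} if no pair blocks it. A \dft{stable pair} is a pair that belongs to some stable marriage. Logarithms are in base $2$, and $n$ is assumed to be large.

\begin{Definition}[Egalitarian Stable Marriage]
The \dft{cost} of a marriage is the sum, over all $2n$ participants, of the rank of their spouse on their list, where the first choice has rank $1$. A stable marriage is \dft{egalitarian} if no stable marriage has smaller cost.
\end{Definition}

\begin{Definition}[Median Stable Marriage]
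Suppose that there are $Z$ stable marriages. Let every man sort his $Z$ spouses in them from best to worst, with repetitions, and assign him the one in place $\lceil Z/2\rceil$. Teo and Sethuraman~\cite{TS98} proved that the result is a stable marriage. It is called the \dft{median} stable marriage.
\end{Definition}

\begin{Definition}[Approximate Stability~\cite{GNOR19}]
A marriage is \dft{$(1-\e)$-stable} if it has at least $(1-\e)n$ pairs in common with some stable marriage.
\end{Definition}

A \dft{dummy couple} is a woman and a man who rank each other first. They are married in every stable marriage, and once married they take part in no blocking pair. Thus adding dummy couples, in any positions on the other lists, does not change the stable marriages of the other participants. We use them to bring a market up to exactly $n$ couples, placing them at the ends of the lists unless we say otherwise.

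\subsubsection{Known Results}

Both of the following theorems can be found in~\cite[Chapters 1 and 2]{GI89}.

\begin{theorem}[\cite{GS62,MW71,Knuth76}]\label{thm:basic}
There is an \dft{$M$-optimal} stable marriage, in which every man has his best stable partner and every woman has her worst. Symmetrically, there is a \dft{$W$-optimal} one. If in some stable marriage both $w$ and $m$ strictly prefer their spouses to each other, then $(w,m)$ is not a stable pair.
\end{theorem}

Given a stable marriage $\mu$ and a man $m$, let $\nxt(m)$ be the first woman on his list who prefers him to her spouse, if there is one. By stability, she comes after $\mu(m)$. We call $\mu(\nxt(m))$ the \dft{successor} of $m$. A cycle of the successor map is a \dft{rotation exposed by $\mu$}. To \dft{eliminate} it is to marry every man $m$ on the cycle to $\nxt(m)$, keeping all other couples. The women involved become strictly better off.

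\begin{theorem}[Irving and Leather~\cite{IL86}]\label{thm:rotations}
Eliminating an exposed rotation yields a stable marriage. A stable marriage exposes no rotation if and only if it is $W$-optimal. Every stable marriage is obtained from the $M$-optimal one by a sequence of eliminations.
\end{theorem}

\subsection{Communication Complexity}

We use the standard two-party model~\cite{Yao79,KN97}. Alice holds the women's lists, Bob holds the men's lists, and both must learn the output. Randomized protocols have public coins and may err with probability $\frac13$ on each input. Costs are measured in the worst case. An algorithm that makes $q$ Boolean queries, each about one side, gives a protocol with $q$ bits. Thus our communication lower bounds are also query lower bounds. A \dft{comparison} is a query that asks one participant which of two potential spouses they prefer.

We reduce from two problems. The first is the inner product.

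\begin{lemma}[Folklore]\label{lem:ip}
Let $p\ge3$ be prime. If Bob holds $u\in\{1,\dots,p\}^N$ and Alice holds $v\in\{1,\dots,p\}^N$, then computing $\langle u,v\rangle$ requires $\frac12N\log p-\Oh(1)$ bits of randomized communication.
\end{lemma}

\begin{proof}
Let the inputs be uniform. For $t\not\equiv0\pmod p$, the matrix $\bigl(\exp(2\pi\mathrm{i}t\langle u,v\rangle/p)\bigr)_{u,v}$ has orthogonal rows and operator norm $p^{N/2}$. By Fourier inversion, every rectangle $R$ and residue $c$ satisfy
\[
\Pr[(u,v)\in R\text{ and }\langle u,v\rangle\equiv c]\le\tfrac1p\Pr[(u,v)\in R]+p^{-N/2}.
\]
Summing over transcripts, a $C$-bit protocol with fixed coins succeeds with probability at most $\frac13+2^Cp^{-N/2}$.
\end{proof}

In the second problem, $\ORD_{N,L}$, Bob holds $a\in\{1,\dots,L\}^N$ and Alice holds $b\in\{0,\dots,L-1\}^N$. They must decide whether $b_e<a_e$ for every coordinate $e$.

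\begin{lemma}\label{lem:ord}
For $L\ge4$, the deterministic communication complexity of $\ORD_{N,L}$ is at least $N\log L$, and its randomized communication complexity is $\Omega(N\log\log L)$.
\end{lemma}

We claim no novelty for this lemma. It is a direct-sum form of the lower bound for the greater-than function~\cite{Viola15,BW16}; see also~\cite{GW16}. Appendix~\ref{app:ord} contains a proof.

\section{Main Results}

Our first result is that, for the median, neither interaction nor randomization improves on sending the whole input by more than a constant factor.

\begin{theorem}[The Median Stable Marriage]\label{thm:median}
The randomized communication complexity of each of the following problems is $\Theta(n^2\log n)$.
\begin{enumerate}
\item\label{m:median} Finding the median stable marriage.
\item\label{m:count} Computing the number of stable marriages, even up to a factor of $1\pm n^{-10}$.
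\end{enumerate}
\end{theorem}

For deterministic protocols and the egalitarian criterion, not even a constant factor can be saved.

\begin{theorem}[Egalitarian Marriages and Stable Pairs]\label{thm:sharp}
The deterministic communication complexity of each of the following problems is $n^2\log n\pm\Oh(n^2)$.
\begin{enumerate}
\item Finding an egalitarian stable marriage, or deciding whether a given marriage is one.
\item Listing the stable pairs, or deciding whether all pairs are stable.
\end{enumerate}
\end{theorem}

The next theorem gives randomized bounds for these two search problems. It also treats two decision problems that are close to those of~\cite{GNOR19}.

\begin{theorem}[Related Problems]\label{thm:related}
Each of the following problems requires $\Omega(n^2\log n)$ bits of deterministic communication, $\Omega(n^2\log\log n)$ bits of randomized communication, and $\Omega(n^2\log n)$ randomized comparisons.
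\begin{enumerate}
\item\label{r:set} Given a woman $w$ and a set $S$ of men, deciding whether $(w,m)$ is a stable pair for some $m\in S$.
\item\label{r:list} Listing the stable pairs.
\item\label{r:dist} Deciding whether a given marriage is $(1-\e)$-stable, for any fixed $0<\e<1$.
\item\label{r:egal} Finding an egalitarian stable marriage.
\end{enumerate}
If Part~(\ref{r:set}) is restricted to sets of size $k$, where $4\le k\le n/4$, then the three bounds hold with $\log k$ in place of $\log n$.
\end{theorem}

Exact stability can be tested with $\Oh(n^2)$ comparisons. Part~(\ref{r:dist}) therefore shows that testing approximate stability is strictly harder. Our last result shows that the logarithmic factor is also absent from several other verification problems.

\begin{theorem}[Verification]\label{thm:verify}
One can decide with $3n^2$ comparisons whether a given marriage is the $M$-optimal stable marriage. Deciding whether a given pair is in some stable marriage, or in every stable marriage, has nondeterministic and co-nondeterministic communication complexity $\Oh(n^2)$.
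\end{theorem}

These bounds match the $\Omega(n^2)$ lower bounds of~\cite{GNOR19}. They answer the two open problems posed there on verifying the output of a mechanism, as well as the questions left there on nondeterminism.

The upper bounds in Theorems~\ref{thm:median} and~\ref{thm:sharp} are immediate. Alice sends her lists in at most $n^2\log n$ bits, and Bob returns the answer in $\Oh(n^2)$ bits. We prove the lower bound of Theorem~\ref{thm:sharp} in Section~\ref{sec:warm}, and those of Theorems~\ref{thm:median} and~\ref{thm:related} in Section~\ref{sec:general}, deferring the bounds on comparisons to Appendix~\ref{app:comp}. Theorem~\ref{thm:verify} is proved in Section~\ref{sec:verify}.

\section{Warm Up: Sharp Bounds from Latin Squares}\label{sec:warm}

We regard a Latin square of order $n$ as a sequence $\sigma=(\sigma_1,\dots,\sigma_n)$ of pairwise disjoint marriages. Let $P_M(\sigma)$ be the profile in which every man $m$ has the list $\sigma_1(m)\succ\dots\succ\sigma_n(m)$. Let $P_W(\sigma)$ be the profile in which every woman $w$ has the list $\sigma_n(w)\succ\dots\succ\sigma_1(w)$.

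\begin{lemma}[Equality $\hookrightarrow$ Egalitarian Cost]\label{lem:latin}
Let the men's profile be $P_M(\sigma)$, and let the women's profile $P_W$ be arbitrary.
\begin{enumerate}
\item If $P_W=P_W(\sigma)$, then every pair is stable and every marriage has cost $n(n+1)$.
\item Otherwise, some pair is not stable and some stable marriage has cost less than $n(n+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that for all $s<t$, every woman $w$ ranks $\sigma_s(w)$ in place $s$ from the bottom. Then $\sigma_t$ is stable. Indeed, a man $m$ prefers to his spouse only the women $\sigma_s(m)$ with $s<t$, and each of them has $m$, but not her own spouse, among her last $t-1$ choices.

If $P_W=P_W(\sigma)$, this applies to every $t$, so all pairs are stable. The two ranks in each pair sum to $n+1$, which gives the cost.

Otherwise, let $t$ be minimal such that some woman $w$ has a man $m\ne\sigma_t(w)$ in place $t$ from the bottom. Then $\sigma_t$ is stable. In it, every man has a spouse of rank $t$, every woman has a spouse of rank at most $n-t+1$, and $w$ has a spouse of strictly smaller rank. So the cost is less than $n(n+1)$. Moreover, $w$ prefers $\sigma_t(w)$ to $m$. Since $(w,m)$ belongs to no $\sigma_s$ with $s\le t$, also $m$ prefers $\sigma_t(m)$ to $w$. By Theorem~\ref{thm:basic}, $(w,m)$ is not stable.
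\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
There are at least $(n!)^{2n}/n^{n^2}\ge(n/e^2)^{n^2}$ Latin squares~\cite[Chapter 17]{vLW01}. Fix a marriage $\mu$. By symmetry, a $1/n!$ fraction of the squares have $\sigma_1=\mu$, and these number $2^{n^2\log n-\Oh(n^2)}$.

Give Alice $P_W(\sigma')$ and Bob $P_M(\sigma)$ for two such squares. Then $\mu$ is stable and has cost $n(n+1)$. By Lemma~\ref{lem:latin}, each of the following is equivalent to $\sigma=\sigma'$: all pairs are stable; $\mu$ is egalitarian; the egalitarian cost is $n(n+1)$. The cost of a known marriage can be computed with $\Oh(\log n)$ bits. So each problem in the theorem decides equality on a domain of size $2^{n^2\log n-\Oh(n^2)}$. This takes $n^2\log n-\Oh(n^2)$ bits, because distinct inputs $(\sigma,\sigma)$ must have distinct transcripts.
\end{proof}

\section{General Proof of Main Results}\label{sec:general}

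Equality can be tested with a constant number of bits using public coins, so Section~\ref{sec:warm} says nothing about randomized protocols. We now make the sequence of marriages public, and hide the input in the positions of the remaining pairs.

\subsection{Ladder Markets}

A \dft{ladder} is a sequence $\sigma_0,\dots,\sigma_K$ of pairwise disjoint marriages. Some pairs that belong to none of them are designated as \dft{links}. Every link $e$ has two labels, $a_e\in\{1,\dots,K\}$ and $b_e\in\{0,\dots,K\}$. The lists of a man $m$ and of a woman $w$ are
\begin{align*}
m:&\quad\sigma_0(m)\succ[a=1]\succ\sigma_1(m)\succ[a=2]\succ\dots\succ[a=K]\succ\sigma_K(m)\succ\text{all others},\\
w:&\quad\sigma_K(w)\succ[b=K]\succ\sigma_{K-1}(w)\succ\dots\succ[b=1]\succ\sigma_0(w)\succ[b=0]\succ\text{all others}.
\end{align*}
Here a bracket stands for the participant's partners in links with the indicated label. Each bracket, like the final part of the list, is sorted by index. The ladder and the set of links are public. Thus Bob can build the men's lists from the labels $a_e$, and Alice can build the women's lists from the labels $b_e$. The marriages $\sigma_0$ and $\sigma_K$ give first choices to all men and to all women, respectively, so they are the $M$-optimal and $W$-optimal stable marriages.

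In a marriage that consists of ladder pairs, we say that a participant $v$ is at \dft{level} $t$ if $v$ is married to $\sigma_t(v)$. The following facts about such a marriage can be read off the lists.
\begin{enumerate}[label={(L\arabic*)},ref={L\arabic*}]
\item\label{L1} Let $m$ be at level $s$ and $w$ at level $t$. A pair $(w,m)\in\sigma_u$ blocks if and only if $t<u<s$. A link $e=(w,m)$ blocks if and only if $a_e\le s$ and $t<b_e$. No other pair blocks.
\item\label{L2} Suppose that the marriage is stable. If $m$ is at level $K$, then he has no successor. If he is at level $s<K$ and $\sigma_{s+1}(m)$ is at level at most $s$, then $\nxt(m)$ is either $\sigma_{s+1}(m)$, or the woman of a link $e$ of $m$ with $a_e=s+1$ whose level is less than $b_e$.
\end{enumerate}

\subsection{Embedding Integer Comparisons into Preferences}\label{sec:rings}

\subsubsection{Preference Description}

Let $K<\nu$. The market consists of two \dft{rings}, $A$ and $B$. Ring $A$ has men $m^A_i$ and women $w^A_i$ for $i\in\Z_\nu$, and similarly for ring $B$. In each ring, $\sigma_t$ marries man $i$ to woman $i+t$. There are two kinds of links.
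\begin{description}
\item[forward links] These join men of $A$ to women of $B$. Their labels are the input.
\item[return links] For each $t=1,\dots,K$, there is one link between $m^B_t$ and some woman of $A$, and both of its labels are $t$.
\end{description}
We choose the set of forward links and the women of the return links in each application. Let $\mu_{s,t}$ be the marriage in which all of $A$ is at level $s$ and all of $B$ is at level $t$.

\subsubsection{Stable Marriage Description}

\begin{lemma}\label{lem:rings}\leavevmode
\begin{enumerate}
\item\label{rings:no} If $b_e<a_e$ for every forward link, then every stable marriage has the form $\mu_{s,t}$.
\item\label{rings:yes} Otherwise, some stable $\mu_{s,t}$ exposes a rotation whose elimination yields a stable marriage containing a forward link and a return link.
\end{enumerate}
\end{lemma}

\begin{proof}
By~(\ref{L1}), $\mu_{s,t}$ is stable if and only if $t\le s$ and no forward link has both $a_e\le s$ and $t<b_e$. By~(\ref{L2}), a rotation exposed by $\mu_{s,t}$ moves each of its men to his next level or along a link. In the former case, the successor of man $i$ is man $i+1$ of the same ring. So a rotation that uses no link leads to $\mu_{s+1,t}$ or to $\mu_{s,t+1}$. A rotation that uses a link is a cycle that visits both rings, so it uses links of both kinds.

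For Part~(\ref{rings:no}), note that every $\mu_{s,s}$ is stable. Given a forward link $e$, take $s=a_e-1\ge b_e$. Both members of $e$ prefer their spouses in $\mu_{s,s}$ to each other, so $e$ is not a stable pair by Theorem~\ref{thm:basic}. Hence no rotation exposed by any $\mu_{s,t}$ uses a link. The claim follows from Theorem~\ref{thm:rotations}.

For Part~(\ref{rings:yes}), let $b_e\ge a_e$. Start at $\mu_{0,0}$ and eliminate rotations until $\mu_{K,K}$ is reached. If no rotation uses a link, then some step goes from $\mu_{a_e-1,t}$ to $\mu_{a_e,t}$. Stability of the first of these gives $t\le a_e-1<b_e$, so $e$ blocks the second. This is a contradiction, and the first rotation that uses a link is as required.
\end{proof}

\subsection{Embedding an Inner Product into Preferences}\label{sec:epochs}

We would like every link to exclude a number of stable marriages that is proportional to the product of a number held by Bob and a number held by Alice, with different links excluding essentially different marriages. To this end we split the market into many small rings that move independently, with at most one link between any two rings. This accommodates only a small fraction of all pairs. We therefore repeat the structure in many successive epochs, regrouping the participants in each.

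\subsubsection{Preference Description}

Choose a prime $p$ with $n^{1/4}\le p\le2n^{1/4}$, and let $\Delta=p+1$. Let $\kappa$ be the largest integer with $\kappa\le n/\Delta$ and $\kappa\equiv1\pmod\Delta$, and let $r=\lfloor\kappa/72\rfloor$. Then $r=\Theta(n^{3/4})$ and $\Delta^2\le18r$.

The participants are $m_{i,g}$ and $w_{i,g}$, for $i\in\Z_\kappa$ and $g\in\Z_\Delta$. There are $F\le\Delta^2$ \dft{epochs}, and the ladder is
\[
\sigma_{\tau\Delta+x}(m_{i,g})=w_{i+\tau,\,g+x}\qquad(0\le\tau<F,\ 0\le x<\Delta).
\]
In epoch $\tau$, \dft{column} $i$ consists of the men $m_{i,\cdot}$ and the women $w_{i+\tau,\cdot}$. We call columns $0,\dots,18r-1$ \dft{left} columns, and columns $36r,\dots,54r-1$ \dft{right} columns.

For each epoch $\tau$, left column $i$ and right column $j$, we may impose one \dft{constraint}, with parameters $a,b\in\{1,\dots,\Delta-1\}$. Write $\tau=g\Delta+g'$ with $0\le g,g'<\Delta$. The constraint is implemented by the link $(w_{j+\tau,g'},m_{i,g})$, with labels $\tau\Delta+a$ and $\tau\Delta+b$. This pair is not in the ladder, since $\Delta^2\le j+\tau-i<\kappa$. It determines $\tau$, $i$ and $j$, so distinct constraints use distinct pairs.

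A \dft{state} is an epoch $\tau$ together with a vector $x\in\{0,\dots,\Delta-1\}^\kappa$. We identify it with the marriage in which every member of column $i$ is at level $\tau\Delta+x_i$. It is \dft{feasible} if every constraint of epoch $\tau$ satisfies
\[
x_i\ge a\ \Longrightarrow\ x_j\ge b.
\]

\subsubsection{Stable Marriage Description}

\begin{lemma}\label{lem:states}
The stable marriages are exactly the feasible states.
\end{lemma}

\begin{proof}
Consider a state $(\tau,x)$ and apply~(\ref{L1}). For a ladder pair or link of an earlier epoch, the woman prefers her spouse. For one of a later epoch, the man prefers his spouse. A ladder pair of epoch $\tau$ has both members at the same level, so it does not block. A link of epoch $\tau$ blocks exactly when its constraint is violated. Thus a state is stable if and only if it is feasible.

The $M$-optimal marriage is a state. By Theorem~\ref{thm:rotations}, it remains to show that eliminating a rotation from a feasible state $(\tau,x)$ yields a state. Call column $i$ \emph{open} if $x_i<\Delta-1$. By~(\ref{L2}), the successor of a man $m_{i,g}$ in an open column is either $m_{i,g+1}$ or, through a link, a man in an open right column. Men in right columns have no links, so the successor map never leaves an open right column. It follows that a rotation that meets an open column $i$ uses no link. It then consists of all the men of that column, and its elimination increases $x_i$ by one.

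If column $i$ is not open, then its men have no successors when $\tau=F-1$. Otherwise $\nxt(m_{i,g})=w_{i+\tau+1,g}$, since no label is a multiple of $\Delta$. This woman is in column $i+1$. A rotation that meets no open column therefore visits all columns, so no column is open. The successor of $m_{i,g}$ is then $m_{i+1,g+1}$. As $\gcd(\kappa,\Delta)=1$, the rotation contains all the men, and its elimination gives the state $(\tau+1,0)$.
\end{proof}

We now choose the constraints. Designate $r$ left columns and $r$ right columns as \dft{main}. Give each main column $17$ \dft{guards} of its own among the other columns of the opposite side. Let
\[
E=\lfloor\Delta^2/2\rfloor\qquad\text{and}\qquad N=Er^2=\Theta(n^2).
\]
Index the coordinates of Bob's vector $u$ and Alice's vector $v$, both in $\{1,\dots,p\}^N$, by triples $(\tau,i,j)$, where $\tau<E$, $i$ is a main left column and $j$ is a main right column. In each of the first $E$ epochs, which we call the \dft{data epochs}, impose the following constraints:
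\begin{itemize}
\item between main columns $i$ and $j$, the constraint $(a,b)=(\Delta-u_{\tau ij},\,v_{\tau ij})$;
\item between a main column and each of its guards, the constraint $(a,b)=(1,\Delta-1)$.
\end{itemize}

\begin{lemma}\label{lem:count}
Let $Z$ be the number of feasible states in the data epochs, and let $V=\Delta^{\kappa-2r-34}$. There is an integer $C_0=\Oh(n^9)$, depending only on $n$, such that
\[
Z/V=C_0-\langle u,v\rangle+\Oh(n^{-3/4}).
\]
\end{lemma}

\begin{proof}
Fix a data epoch $\tau$ and let $\lambda=\Delta^{17}=\Theta(n^{17/4})$. Say that a left column is \emph{at rest} if its value is $0$, and that a right column is at rest if its value is $\Delta-1$. A constraint holds whenever one of its two columns is at rest. For the constraint $(1,\Delta-1)$, the converse is also true. Hence the guards of a main column have $\lambda$ allowed settings if it is at rest, and exactly one otherwise. The $\kappa-36r$ columns that are neither left nor right are unconstrained.

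Let $c_s$ be the number of settings of the main columns that satisfy the constraints among them and have exactly $s$ columns not at rest. The epoch has
\[
\Delta^{\kappa-36r}\sum_sc_s\lambda^{2r-s}=V\sum_sc_s\lambda^{2-s}
\]
feasible states. We have $c_0=1$ and $c_1=2rp$. A setting with $s=2$ is excluded precisely when its two columns not at rest are a left column $i$ and a right column $j$, with $x_i\ge\Delta-u_{\tau ij}$ and $x_j<v_{\tau ij}$. Therefore
\[
c_2=\binom{2r}{2}p^2-\sum_{i,j}u_{\tau ij}v_{\tau ij}.
\]
Finally, $c_s\le(2rp)^s\le n^s$, so the terms with $s\ge3$ contribute at most $2n^3/\lambda$ to the last sum over $s$. Summing over the $E=\Oh(\sqrt n)$ epochs proves the lemma, with $C_0=E\bigl(\lambda^2+2rp\lambda+\binom{2r}{2}p^2\bigr)$.
\end{proof}

\subsection{Derivation of Main Results}

\begin{proof}[Proof of Theorem~\ref{thm:median}]
By Lemma~\ref{lem:count}, an estimate of $Z$ with additive error at most $V/4$ determines $\langle u,v\rangle$ by rounding. By Lemma~\ref{lem:ip}, obtaining such an estimate takes $\Omega(N\log p)=\Omega(n^2\log n)$ bits. Since $Z/V=\Oh(n^9)$, taking $F=E$ and applying Lemma~\ref{lem:states} proves Part~(\ref{m:count}).

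For Part~(\ref{m:median}), we obtain the estimate from a constant number of medians. Each of them can be made correct with probability $1-10^{-3}$ by a constant number of repetitions, so this suffices.

For $0\le j\le18r$, a \dft{filler of type $j$} is an epoch with the constraint $(1,\Delta-1)$ on $j$ disjoint pairs of columns, and no other constraints. Its number of feasible states is
\[
z_j=(2\Delta-1)^j\Delta^{\kappa-2j}.
\]
Note that $\Delta/2\le z_j/z_{j+1}\le\Delta$, that $z_0\ge n^{10}V$, and that $z_{18r}\le\Delta^{\kappa-9r}<V/10$. Let $T=2\Delta$. The players maintain an index $j$ and a public list of fillers with $S$ feasible states in total, such that
\begin{equation}\label{eq:invariant}
S\le Z\le S+Tz_j.
\end{equation}
Initially the list is empty, and $j$ is the largest index with $z_j\ge n^{10}V$.

In each stage they form the market whose epochs are, in order, the data epochs, $T$ fillers of type $j$, and the current list. It has $Z+Tz_j+S$ stable marriages. Every man strictly prefers each state of an earlier epoch to each state of a later one. So if the stable marriages are listed by epoch, then the median lies in the epoch that contains place
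\[
\Bigl\lceil\frac{Z+Tz_j+S}2\Bigr\rceil=Z+\Bigl\lceil\frac{S+Tz_j-Z}2\Bigr\rceil.
\]
This is the $i$th of the $T$ fillers, where $i=\lceil(S+Tz_j-Z)/(2z_j)\rceil$, and $i=0$ means a data epoch. The median thus reveals $i$, and
\[
S+(T-2i)z_j\le Z<S+(T-2i+2)z_j.
\]
The players append $\max\{T-2i,0\}$ fillers of type $j$ to the list. Its new total satisfies $S\le Z\le S+2z_j$. If $z_j\le V/10$, then $S$ is the desired estimate. Otherwise they increase $j$ by one, which preserves~\eqref{eq:invariant} because $2z_j\le Tz_{j+1}$.

Initially $z_j<\Delta n^{10}V$, and each stage divides $z_j$ by at least $n^{1/4}/2$. So there are at most $50$ stages. Every market used has at most $E+51T\le\Delta^2$ epochs, as the construction requires.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:related} (communication bounds)]
We use the market of Section~\ref{sec:rings}, with one forward link for each coordinate of an instance of $\ORD$.

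For Part~(\ref{r:set}), let $\nu=\lfloor n/2\rfloor$ and $K=k$. Use all $\nu^2$ possible forward links, and attach every return link to the woman $w=w^A_0$. Let $S=\{m^B_1,\dots,m^B_k\}$. By Lemma~\ref{lem:rings}, $w$ has a stable partner in $S$ if and only if $b_e\ge a_e$ for some $e$. So the problem decides $\ORD_{\nu^2,k}$, and Lemma~\ref{lem:ord} applies. Taking $k=\lfloor n/4\rfloor$ gives the unrestricted bounds, and also Part~(\ref{r:list}).

For Part~(\ref{r:dist}), let $\nu=\lfloor(\e n-1)/2\rfloor$ and $K=\nu-1$. Use all forward links, and let return link $t$ be $(w^A_t,m^B_t)$. Define a marriage $\mu$ as follows. It marries $m^A_i$ to $w^B_i$ and $m^B_i$ to $w^A_i$ for all $i$, so it contains all return links. It cyclically permutes the spouses of $\lfloor\e n\rfloor+1-2\nu\ge2$ dummy couples, and keeps the other dummy couples. If $b_e<a_e$ for all $e$, then every stable marriage omits exactly $\lfloor\e n\rfloor+1$ pairs of $\mu$. Otherwise, some stable marriage contains a return link, and omits at most $\lfloor\e n\rfloor$ pairs of $\mu$. Testing whether $\mu$ is $(1-\e)$-stable therefore decides $\ORD_{\nu^2,\nu-1}$.

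For Part~(\ref{r:egal}), the deterministic bound is in Theorem~\ref{thm:sharp}. For the randomized bound, we pad the lists so that all the marriages $\mu_{s,t}$ have the same cost, while the marriage of Lemma~\ref{lem:rings}(\ref{rings:yes}) is cheaper.

Let $\nu$ be a multiple of $4$. Attach all return links to $w^A_0$, and use the $N=\nu^2/4$ forward links whose man $m^A_i$ has $\nu/4\le i<\nu/2$. Let $L=\lfloor\sqrt\nu\rfloor$, $K=2L$ and $H=\lceil2N/L\rceil$. Given an instance of $\ORD_{N,L}$, the players add to both labels of each link the same public uniform number from $\{0,\dots,L-1\}$, independently for different links. This preserves the answer. For each $t$, the number of forward links with $a_e=t$ is a sum of independent indicators with mean at most $N/L$, and so is the number with $b_e=t$. By Chebyshev's inequality, all these numbers are at most $H$, except with probability $\Oh(L^2/N)=o(1)$. Assume that this is the case.

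Call the part of a list strictly between the partners of levels $t-1$ and $t$ its \emph{gap $t$}. Let
\[
G=2(\nu+H)+2,\qquad X=\{m^A_i:\nu/2\le i<3\nu/4\},\qquad Y=\{w^A_i:1\le i\le\nu/4\}.
\]
For every $t$, insert dummies so that the total number of entries in gap $t$ is:
\begin{itemize}
\item $G$ over the men of $A$, with dummies only on the lists of $X$;
\item $G$ over the women of $A$, with all $G-1$ dummies on the lists of $Y$;
\item $H$ over the men of $B$, and $H$ over the women of $B$.
\end{itemize}
Each player can do this alone. If the dummies are spread evenly, then each list receives at most $K\lceil4G/\nu\rceil=\Oh(\nu)$ of them. So $\Oh(\nu)$ dummy couples suffice, and we may take $\nu=\Theta(n)$. Raising a ring by one level now adds to its men's ranks exactly what it subtracts from its women's ranks. Hence all the marriages $\mu_{s,t}$ have the cost of $\mu_{0,0}$.

Consider the rotation of Lemma~\ref{lem:rings}(\ref{rings:yes}), exposed by $\mu_{s,t}$. It enters ring $A$ only through $w^A_0$, and hence only once. Its men in $A$ are therefore $m^A_{-s},m^A_{-s+1},\dots,m^A_i$, where the last of them uses a forward link, so $\nu/4\le i<\nu/2$. As $s\le\nu/4$, no man of $X$ moves, while every woman of $Y$ rises by one level. No man moves beyond his next level, so the men's ranks increase by at most $2(\nu+H)$ in total. No woman is worse off, and the ranks of $Y$ decrease by at least $G-1$ in total. The cost strictly decreases.

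Thus an egalitarian stable marriage has the cost of $\mu_{0,0}$ if and only if $b_e<a_e$ for all $e$. The players compare the two costs with $\Oh(\log n)$ further bits, and Lemma~\ref{lem:ord} completes the proof.
\end{proof}

\section{Verifying the Men-Optimal Stable Marriage}\label{sec:verify}

\begin{proof}[Proof of Theorem~\ref{thm:verify}]
Given $\mu$, ask every participant to compare their spouse with everyone else. These $2n(n-1)$ comparisons decide stability. They also identify, for each woman, the men who prefer her to their spouses. Fewer than $n$ further comparisons per woman find her favorite among these men. This determines the successor map with the roles of the two sides exchanged. By Theorem~\ref{thm:rotations}, a stable $\mu$ is $M$-optimal if and only if this map has no cycle. The $W$-optimal marriage is verified symmetrically.

A pair is in every stable marriage if and only if it is in both optimal ones. So these two marriages, which take $\Oh(n\log n)$ bits to specify and $\Oh(n^2)$ bits to verify, certify either answer.

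That a pair $(w,m)$ is in some stable marriage is certified by that marriage. Suppose that it is in none. If $m$ ranks $w$ above his $M$-optimal spouse or below his $W$-optimal spouse, then the corresponding marriage is a certificate. Otherwise, consider a sequence of eliminations from the $M$-optimal to the $W$-optimal marriage. At some stable marriage $\mu$ in this sequence, $w$ lies strictly between $\mu(m)$ and $\nxt(m)$ on the list of $m$. Both $w$ and $m$ then prefer their spouses in $\mu$ to each other, so $\mu$ is a certificate by Theorem~\ref{thm:basic}.
\end{proof}

\begin{corollary}\label{cor:partition}
The set of all inputs can be partitioned into $2^{\Oh(n^2)}$ combinatorial rectangles, on each of which the $M$-optimal stable marriage is constant.
\end{corollary}

\begin{proof}
Take the accepting transcripts of the verification procedure, for each of the $n!$ marriages. Every input lies in exactly one of the corresponding rectangles.
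\end{proof}

\section{Commentary and Open Problems}

The stability of a marriage depends only on where each potential partner stands relative to one reference point, the current spouse. Our results show that choosing fairly among stable marriages depends on much finer information. For the median, a constant fraction of the information in the lists must be exchanged. The difference also appears when auditing an outcome. By Theorems~\ref{thm:sharp} and~\ref{thm:verify}, deterministically checking that a marriage is egalitarian costs $\Theta(\log n)$ times as much as checking that it is the outcome of the Gale-Shapley algorithm.

The following question of~\cite{GNOR19} is not resolved here.

\begin{open}
Can some stable marriage always be found with $\Oh(n^2)$ comparisons, or with $\Oh(n^2)$ bits of communication?
\end{open}

By Corollary~\ref{cor:partition}, every Boolean function of the $M$-optimal marriage has a communication matrix of rank $2^{\Oh(n^2)}$, and no fooling set larger than $2^{\Oh(n^2)}$. A negative answer would thus need a method that goes beyond both of these bounds.

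Our randomized communication bounds are tight for the median and for counting. We have not shown this for the problems of Theorem~\ref{thm:related}.

\begin{open}
What is the randomized communication complexity of finding an egalitarian stable marriage?
\end{open}

\appendix

\section{Many Integer Comparisons}\label{app:ord}

\begin{proof}[Proof of Lemma~\ref{lem:ord}]
Put $x_e=b_e$ and $y_e=a_e-1$. The question is whether $x\le y$ in every coordinate. If $x\ne x'$, then $x\le x'$ and $x'\le x$ cannot both hold. So the $L^N$ inputs $(x,x)$ form a fooling set, which gives the deterministic bound.

On inputs in $\{0,1\}^N$ the problem is disjointness, which requires $\Omega(N)$ randomized bits~\cite{KS92}. We may therefore assume that $L=2^\ell$ with $\ell$ large, and view numbers as $\ell$-bit strings. Take a protocol with $C$ bits and, after a constant number of repetitions, error at most $\frac1{10}$. Let $\Pi$ be its transcript, including the public coins.

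Define a distribution $\zeta$ on one coordinate. Choose $i$ uniformly in $\{1,\dots,\ell\}$ and a uniform string $z$ of length $i-1$. Let $x$ and $y$ be independent uniform extensions of $z0$ and $z1$, so that $x<y$. Let $\zeta'$ be the same distribution with $x$ and $y$ exchanged.

\paragraph{Reduction to one coordinate.} This step is standard~\cite{BJKS04,BBCR13}. Draw all coordinates independently from $\zeta$. The chain rule and independence give
\[
2C\ge I(y;\Pi\mid x)+I(x;\Pi\mid y)\ge\sum_e\bigl(I(y_e;\Pi\mid x_e,y_{<e},x_{>e})+I(x_e;\Pi\mid y_e,y_{<e},x_{>e})\bigr).
\]
Fix $e$ and a value of $(y_{<e},x_{>e})$ for which the summand is at most $2C/N$. Alice can sample $x_{<e}$ privately, and Bob can sample $y_{>e}$ privately. All coordinates other than $e$ then satisfy the inequality. We obtain a protocol for a single coordinate $(x,y)$ with error at most $\frac1{10}$ on every input, and with
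\[
J:=I(y;\Pi\mid x)+I(x;\Pi\mid y)\le2C/N
\]
under $\zeta$. It remains to derive a contradiction from $J\le\frac1{100}\log\ell$.

\paragraph{One coordinate.} Write $\Pr[\Pi=\pi\mid x,y]=f_\pi(x)g_\pi(y)$ with $f_\pi,g_\pi\ge0$. Extend both functions to prefixes by averaging over all extensions. Call a prefix $z'$ \emph{skewed} for $g_\pi$ if one of $g_\pi(z'0)$ and $g_\pi(z'1)$ is more than twice the other.

Given $x$ and $i$, the string $y$ is a uniform extension of $z1$. Given also $\Pi=\pi$, its distribution on these extensions is proportional to $g_\pi$. The bit that follows a skewed prefix then has entropy at most that of a $(\frac13,\frac23)$ coin, which is less than $\frac{12}{13}$. Let $R$ be the number of prefixes of $y$, of lengths $i,\dots,\ell-1$, that are skewed for $g_\Pi$. As $i$ is a function of $(x,y)$, the chain rule gives
\[
J\ge I(y;\Pi\mid x,i)\ge\mathbb{E}[R]/13.
\]
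Hence $\Pr[R\ge\sqrt\ell]=o(1)$.

Let $Q(y,\pi)$ consist of the last $\lceil\sqrt\ell\rceil$ positions $j$ such that the prefix of $y$ of length $j-1$ is skewed for $g_\pi$, or of all such positions if there are fewer. If $z$ is skewed for $g_\Pi$ and $R<\sqrt\ell$, then $i\in Q(y,\Pi)$. Each value of $(y,i)$ has probability at most $2^{1-\ell}/\ell$. So if $\Pi$ were independent of $i$ given $y$, the event $i\in Q(y,\Pi)$ would have probability at most $4/\sqrt\ell$. By data processing for relative entropy,
\[
J\ge I(i;\Pi\mid y)\ge\Pr[i\in Q(y,\Pi)]\cdot\log(\sqrt\ell/4)-1.
\]
Thus $z$ is skewed for $g_\Pi$ with probability at most $\frac1{50}+o(1)\le\frac1{20}$. By symmetry, the same holds for $f_\Pi$.

Under $\zeta$, then, with probability at least $\frac45$ the protocol accepts and $z$ is skewed for neither function. For every such pair $(\pi,z)$,
\[
f_\pi(z1)\,g_\pi(z0)\ge\tfrac14f_\pi(z0)\,g_\pi(z1).
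\]
Summing over $\pi$ and averaging over $z$, the protocol accepts with probability at least $\frac15$ under $\zeta'$. But $x>y$ under $\zeta'$, so this contradicts the error bound.
\end{proof}

\section{Randomized Comparison Algorithms}\label{app:comp}

We prove the comparison bounds of Theorem~\ref{thm:related}. In each case we obtain a decision algorithm with $q$ comparisons and error at most $\frac1{10}$, at the price of a constant factor and $\Oh(n^2)$ additional comparisons. We use the following observation. Suppose that a change to an input flips the correct answer, and affects the results only of the comparisons in some set $D$. Then on the original input, the algorithm makes a comparison from $D$ with probability at least $\frac45$. Indeed, whenever it makes none, it errs on one of the two inputs.

\paragraph{Parts~(\ref{r:set})--(\ref{r:dist}).} Use the markets from the proof of the communication bounds, with $N=\Theta(n^2)$ forward links. Choose the labels $a_e$ independently and uniformly in $\{1,\dots,K\}$, and set $b_e=a_e-1$. By Lemma~\ref{lem:rings}, increasing a single $b_e$ by one flips the answer. If $e=(w,m)$, this affects only the comparisons in which $w$ compares $m$ with $\sigma_{a_e}(w)$, or with the man of a link $e'$ that has $b_{e'}\in\{b_e,b_e+1\}$. Call $e$ \emph{checked} if the algorithm makes such a comparison. By the observation, we can fix the coins so that the expected number of unchecked links is at most $N/5$.

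Record the $q$ answers. For each comparison, record also whether it checks a link, and if it involves two links, the difference of their labels, which is then $-1$, $0$ or $1$. This takes at most $3q$ bits. Join two links if a checking comparison involves both. The record determines all labels in a connected component once one of them is known. It also determines the label of any link that is checked against a ladder partner. The components that remain undetermined are unchecked single links, or have at least two links. So their expected number is at most $N/5+N/2$. Comparing entropies,
\[
N\log K\le3q+\tfrac7{10}N\log K,
\]
and hence $q=\Omega(n^2\log K)$.

\paragraph{Part~(\ref{r:egal}).} Choose a Latin square $\sigma$ uniformly, use the profiles $P_W(\sigma)$ and $P_M(\sigma)$, and ask whether the egalitarian cost is $n(n+1)$. By Lemma~\ref{lem:latin}, exchanging two adjacent men on a woman's list flips the answer. It affects only her comparison of these two men. So we can fix the coins so that in expectation at most $n^2/5$ adjacent pairs on the women's lists are not compared.

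Record the $q$ answers, and which of the comparisons involve adjacent men. This splits the women's lists into known blocks, whose expected total number is at most $n+n^2/5$. The lists, and hence $\sigma$, are then specified by $\log n$ further bits per block. Therefore
\[
n^2\log n-\Oh(n^2)\le2q+(n+n^2/5)\log n,
\]
and $q=\Omega(n^2\log n)$. \qed

\end{document}
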